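\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\usepackage{amssymb}

\begin{document}

\title[Fixed subalgebras of free algebras]
{In characteristic zero, fixed subalgebras of $K\langle x,y\rangle$ are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20; 16W22; 16D40.}
\keywords{Free associative algebras, fixed subalgebras, nonlinear
automorphisms, triangular automorphisms, projective bimodules}

\begin{abstract}
Kharchenko and Lane proved that a group of linear automorphisms of a
free associative algebra has a free fixed subalgebra. It is an old
question whether linearity is needed. We answer it in rank two and
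characteristic 0: the fixed subalgebra of every group of automorphisms
of $K\langle x,y\rangle$ is free. In any finite rank and over any field
we obtain the same conclusion for all groups which fix one variable and
are linear in the others. This class contains wild automorphisms.
Finally, we show that the fixed subalgebra of a finitely generated
unitriangular group is a free factor of a free algebra. If the
automorphisms have no constant terms, then adjoining one fixed variable
makes the fixed subalgebra free.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $A=K\langle X\rangle$ be the free unital
associative algebra on a finite or countable set $X$. An automorphism
is written as the list of the images of the variables, and products are
compositions, $(gh)(a)=g(h(a))$. For a group $G$ of automorphisms we put
\[
A^G=\{a\in A\mid g(a)=a\text{ for all }g\in G\}.
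\]
An automorphism of $K\langle x_1,\ldots,x_n\rangle$ is {\it linear} if
it preserves the span of the variables. It is {\it triangular} if it
sends each $x_i$ to $\alpha_ix_i+f_i(x_1,\ldots,x_{i-1})$ with
$\alpha_i\in K^{\ast}$, and {\it unitriangular} if, in addition, all
$\alpha_i$ are equal to 1. The symbol $\ast$ denotes the free product of
$K$-algebras. Unmarked tensor products are over $K$.

In contrast with free groups and free Lie algebras, a free associative
algebra has many subalgebras which are not free. Nevertheless,
Kharchenko \cite{Kh} and Lane \cite{L} proved that $A^G$ is free
whenever $G$ is linear. Its rank is usually infinite, see Dicks and
Formanek \cite{DF}. An account of this theory is given in Chapter 6 of
the book by Cohn \cite{C}, and a version for Hopf algebras is due to
Ferreira, Murakami and Paques \cite{FMP}. The proofs depend on a grading
whose component of degree 0 is $K$. This leaves the following question.

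\begin{problem}\label{main problem}
Is $A^G$ free when the automorphisms in $G$ are not assumed to be
linear?
\end{problem}

Two cases are well known in rank two and characteristic 0. A finite
group is conjugate to a linear one, so the theorem of Kharchenko and
Lane applies to it. Drensky and Makar-Limanov \cite{DML} proved that
the kernel of a locally nilpotent derivation $D$ of
$K\langle x,y\rangle$ is free and found free generators. This covers
the cyclic group generated by $\exp D$, and it is the earlier result
closest to ours.

We solve Problem \ref{main problem} for $K\langle x,y\rangle$ in
characteristic 0, with no restriction on the group
(Theorem \ref{rank two}). The main step, valid over any field, extends
the theorem of Kharchenko and Lane to gradings in which one variable
$z$ has weight 0 (Theorem \ref{weight zero}). When $z$ is fixed, the
new generators of a given degree form a module over a polynomial ring
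$K[z_1,z_2]$, whose two variables act as left and right multiplication
by $z$. We prove that this module is projective, and the theorems of
Seshadri and Bass supply a basis.

The same ring was used by Drensky and Yu \cite{DY}, who described the
automorphisms of $K\langle x,y,z\rangle$ fixing $z$ and linear in $x,y$
by matrices over $K[z_1,z_2]$. Using this description in arbitrary
finite rank, we obtain that every group of such automorphisms has a
free fixed subalgebra (Corollary \ref{z-linear}). This includes the
Anick automorphism, which Umirbaev \cite{U} proved to be wild in
characteristic 0.

In the last section we treat triangular groups, whose fixed subalgebras
need not be graded. Here our results require additional fixed
variables. We do not settle Problem \ref{main problem} in general, nor
for $K\langle x,y\rangle$ in positive characteristic.

\section{Proof of main results}

We assign to each variable $x$ a nonnegative integer weight $w(x)$.
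This defines a degree and a grading $A=\bigoplus_{d\geq0}A_d$. We put
$A_{\leq d}=A_0\oplus\cdots\oplus A_d$.

The following observation is the basis of the argument of Kharchenko.
Let $B$ be the fixed subalgebra of a set of automorphisms, or the common
kernel of a set of derivations. If $b_1,\ldots,b_k\in B$ are right
linearly independent over $A$, then
\begin{equation}\label{closed}
b_1a_1+\cdots+b_ka_k\in B\quad\text{implies}\quad a_1,\ldots,a_k\in B.
\end{equation}
Indeed, an automorphism $g$ from the set gives
$\sum b_i(g(a_i)-a_i)=0$, and a derivation $D$ gives $\sum b_iD(a_i)=0$.
We need the theorem of Kharchenko and Lane in the following form, and we
recall its proof.

\begin{lemma}\label{positive}
Let all weights be positive and let $B$ be as above. If $B$ is a graded
subalgebra, then it is freely generated by homogeneous elements.
\end{lemma}

\begin{proof}
Let $B_+=\bigoplus_{d>0}B_d$. Choose in $B_+$ a minimal homogeneous
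generating set $Y$ of the right ideal $B_+A$. By the weak algorithm
\cite[Chapter 2]{C}, such a set is right linearly independent over $A$.
Now (\ref{closed}) gives $B=K\oplus\bigoplus_{y\in Y}yB$. By induction
on the degree, the words in $Y$ form a basis of $B$.
\end{proof}

The next statement is due to Seshadri \cite{Ses} for finitely generated
modules and to Bass \cite{B} for all the others.

\begin{proposition}\label{Seshadri}
Every projective module over $K[z_1,z_2]$ is free.
\end{proposition}

\begin{lemma}\label{bimodule}
Let $E$ be $K$ or a polynomial algebra $K[f]$. Let $Q$ be a subbimodule
of a free $E$-bimodule $M$. If $M/Q$ is free as a left $E$-module, then
$Q$ is a free $E$-bimodule.
\end{lemma}

\begin{proof}
We may assume that $E=K[f]$, so that $E$-bimodules are
$K[z_1,z_2]$-modules. For $V=M/Q$ there is an exact sequence of
bimodules
\[
0\longrightarrow V\otimes E\longrightarrow V\otimes E
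\longrightarrow V\longrightarrow 0,
\]
where the first map is $v\otimes e\mapsto vf\otimes e-v\otimes fe$ and
the second is multiplication. The bimodule $V\otimes E$ is free. Hence
$V$ has projective dimension at most 1 and $Q$ is projective. It remains
to apply Proposition \ref{Seshadri}.
\end{proof}

We can now allow a variable of weight 0.

\begin{theorem}\label{weight zero}
Let $K$ be any field and let $A=K\langle z,X\rangle$, where $w(z)=0$
and the variables from $X$ have positive weights. Let $G$ be a group of
automorphisms of $A$ such that

{\rm (i)} $G$ preserves every $A_{\leq d}$;

{\rm (ii)} $B=A^G$ is a graded subalgebra;

{\rm (iii)} for every $d$ there is a finite subset of $G$ whose fixed
elements in $A_d$ are exactly the elements of $B_d$.

Then $B$ is a free algebra.
\end{theorem}

Condition (iii) is automatic if $G$ is finitely generated.

\begin{proof}
Put $F=A_0=K[z]$ and $E=B_0=F^G$. If the group induced by $G$ on $F$ is
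infinite, then $K(z)^G=K$ and $E=K$. If it has finite order $n$, let
$f$ be the product of the $n$ images of $z$. This polynomial has degree
$n$ in $z$, so $K(z)^G=K(f)$, $E=K[f]$, and $1,z,\ldots,z^{n-1}$ is a
basis of $F$ over $E$. In both cases $F$ is free over $E$, and
submodules of free $E$-modules are free. Let $\mathcal E$ be the basis
$\{1\}$ or $\{1,f,f^2,\ldots\}$ of $E$.

We shall construct subsets $Y_d\subset B_d$, $d\geq1$, with the
following properties. Here $I^{(d)}$ is the right ideal of $A$
generated by the elements
\begin{equation}\label{generators}
ey,\qquad e\in\mathcal E,\quad y\in Y_1\cup\cdots\cup Y_d.
\end{equation}

(a) The elements (\ref{generators}) are right linearly independent
over $A$.

(b) $B_j\subset I^{(d)}$ for $1\leq j\leq d$.

(c) $(A/I^{(d)})_j$ is a free left $E$-module for $j\leq d$.

For $d=0$ we have $I^{(0)}=0$ and the properties hold. Let $d\geq1$,
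assume them for $d-1$, and write $I=I^{(d-1)}$.

{\it Step 1.} We split every word of degree $j\geq d$ at its last
letter from $X$. This gives $A_j=\bigoplus_{x\in X}A_{j-w(x)}xF$.
Since $I$ is generated in degrees less than $d$, we also have
$I_j=\bigoplus_{x\in X}I_{j-w(x)}xF$. Therefore
\begin{equation}\label{last letter}
(A/I)_j=\bigoplus_{x\in X}(A/I)_{j-w(x)}\otimes xF,\qquad j\geq d.
\end{equation}
In particular, $M=(A/I)_d$ is a free right $F$-module and, by (c), a
free $E$-bimodule. Let $Q$ be the image of $B_d$ in $M$.

{\it Step 2.} We show that $M/Q$ is a free left $E$-module. Take
$h_1,\ldots,h_r\in G$ as in (iii) and define
\[
\Delta:A\to A^{\oplus r},\qquad
\Delta(a)=(h_1(a)-a,\ldots,h_r(a)-a).
\]
This map is left $B$-linear and its kernel on $A_d$ is $B_d$. Hence
$M/Q\cong\Delta(A_d)/\Delta(I_d)$. Since $\Delta(I)\subset I^{\oplus r}$,
we obtain an exact sequence of left $E$-modules
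\[
0\longrightarrow(\Delta(A_d)\cap I^{\oplus r})/\Delta(I_d)
\longrightarrow M/Q\longrightarrow(A/I)^{\oplus r}.
\]
By (i), the image of the last map lies in
$\bigoplus_{j\leq d}(A/I)_j^{\oplus r}$. This module is free by (c) and
Step 1, so the image is free. To handle the kernel, let $J$ be the
graded right ideal generated by $Y_1\cup\cdots\cup Y_{d-1}$. By (a),
multiplication identifies $I$ with $E\otimes J$. Moreover,
$\Delta(J)\subset J^{\oplus r}$, and $\Delta$ acts on $I$ as
$1\otimes\Delta$. Thus the kernel is a submodule of the free module
\[
I^{\oplus r}/\Delta(I_d)=E\otimes\bigl(J^{\oplus r}/\Delta(J_d)\bigr).
\]
So $M/Q$ is an extension of two free left modules, and it is free.

By Lemma \ref{bimodule}, $Q$ is a free $E$-bimodule. We choose
$Y_d\subset B_d$ lifting a basis of $Q$. Then (b) holds, and
$(A/I^{(d)})_d=M/QF$.

{\it Step 3.} We claim that the multiplication map $Q\otimes_EF\to M$
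is injective and that $M/QF$ is a free left $E$-module. By (i), each
$g\in G$ induces a graded automorphism $\bar g$ of $A$, which sends
$a\in A_d$ to the component of degree $d$ of $g(a)$. It agrees with $g$
on $F$ and, by (ii), fixes $B$. Hence it preserves $I$ and acts on $M$,
fixing $Q$.

Let $E=K$. Only the injectivity needs a proof. Suppose that some
$K$-linearly independent elements $q_i\in Q$ satisfy a nontrivial
relation $\sum q_i\lambda_i=0$ in $M\otimes_FK(z)$. Choose a shortest
one, with $\lambda_1=1$. Applying $\bar g$ and subtracting, we find
that all $\lambda_i$ lie in $K(z)^G=K$. This is a contradiction.

Let $E=K[f]$, and let $g_1=1,g_2,\ldots,g_n\in G$ induce the $n$
distinct automorphisms of $F$. Take the basis of $K(z)$ over $K(f)$
dual to $1,z,\ldots,z^{n-1}$ with respect to the trace, and multiply it
by a nonzero $s\in E$ to obtain $p_0,\ldots,p_{n-1}\in F$. Then
\[
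\sum_{j=1}^ng_j(z^kp_i)=s\delta_{ik},\qquad
\sum_{i=0}^{n-1}g_j(p_i)z^i=s\delta_{1j}.
\]
The second identity follows from the first because a one-sided inverse
of a square matrix over a field is two-sided. The left $E$-linear maps
$\tau_i(m)=\sum_j\bar g_j(mp_i)$ of $M$ therefore satisfy
\[
\tau_i\Bigl(\sum_{k=0}^{n-1}q_kz^k\Bigr)=q_is\quad(q_k\in Q),\qquad
\sum_{i=0}^{n-1}\tau_i(m)z^i=ms\quad(m\in M).
\]
Since $M$ is torsion-free as a right $F$-module, the first formula
gives the injectivity. The two formulas together show that $m\in QF$
if and only if all $\tau_i(m)$ belong to $Qs$. Thus $M/QF$ embeds in
$(M/Qs)^{\oplus n}$. The left module $M/Qs$ is free, because $M/Q$ is
free by Step 2 and $Q/Qs$ is a direct sum of copies of $E\otimes(E/Es)$.
This proves the claim, and with it (c).

{\it Step 4.} Since $A$ is a free left $F$-module, Step 3 shows that
$Q\otimes_EA\to M\otimes_FA$ is injective. The multiplication map
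$M\otimes_FA\to A/I$ is also injective. In degree $d$ it is the
identity, and in higher degrees both sides decompose as in
(\ref{last letter}), so induction applies. Hence the elements $ey$ with
$e\in\mathcal E$, $y\in Y_d$ are right linearly independent modulo $I$.
This gives (a) and completes the construction.

Let $Y=\bigcup Y_d$. By (a), (b) and (\ref{closed}),
\[
B=E\oplus\bigoplus_{e\in\mathcal E,\,y\in Y}eyB.
\]
By induction on the degree, the products $e_0y_1e_1\cdots y_ke_k$ with
$e_i\in\mathcal E$, $y_i\in Y$ form a basis of $B$. So $B$ is freely
generated by $Y$ if $E=K$, and by $Y\cup\{f\}$ if $E=K[f]$.
\end{proof}

\begin{corollary}\label{z-linear}
Let $K$ be any field. Let $G$ be any group of automorphisms of
$A=K\langle x_1,\ldots,x_m,z\rangle$ which fix $z$ and send each $x_j$
to a linear combination of the monomials $z^px_iz^q$. Then $A^G$ is
free.
\end{corollary}

\begin{proof}
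Give the $x_i$ weight 1. Then $G$ preserves the grading, so (i) and
(ii) hold. The space $A_d$ is a free module of rank $m^d$ over
$K[t_0,\ldots,t_d]$, where
\[
t_0^{k_0}\cdots t_d^{k_d}\cdot x_{i_1}\cdots x_{i_d}
=z^{k_0}x_{i_1}z^{k_1}\cdots x_{i_d}z^{k_d}.
\]
As in \cite{DY}, an element $g\in G$ acts on $A_1$ by a matrix
$J_g(t_0,t_1)$. On $A_d$ it acts by the Kronecker product of
$J_g(t_0,t_1),\ldots,J_g(t_{d-1},t_d)$. Thus the fixed elements of
$A_d$ are the solutions of a linear system in $m^d$ unknowns with
coefficients in $K[t_0,\ldots,t_d]$. Such a system is equivalent to a
finite subsystem, which gives (iii).
\end{proof}

\begin{example}
The Anick automorphism
\[
(x+z(xz-zy),\;y+(xz-zy)z,\;z)
\]
raises the degree of $x$ for every choice of positive weights of
$x,y,z$. By Corollary \ref{z-linear}, its fixed subalgebra is free over
every field.
\end{example}

For the rest of this section $A=K\langle x,y\rangle$, $P=K[x,y]$ and
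$c=xy-yx$. We denote by $\operatorname{Aff}$ the group of affine
automorphisms and by $\operatorname{Tr}$ the group of triangular
automorphisms $(\alpha x+\beta,\gamma y+h(x))$. We use two classical
results. The first combines the theorems of Czerniakiewicz and
Makar-Limanov \cite{Cz, ML} with those of Jung and van der Kulk
\cite{J, vdK}, see \cite[Chapter 6]{C}.

\begin{proposition}\label{amalgam}
The natural map $\operatorname{Aut}A\to\operatorname{Aut}P$ is an
isomorphism, and this group is the free product of $\operatorname{Aff}$
and $\operatorname{Tr}$ amalgamated over their intersection.
\end{proposition}

Checking on the two factors, we see that $g(c)=\chi(g)c$ for a
character $\chi$ of $\operatorname{Aut}A$.

The second result is due to Mostow \cite{Mo}, see also
\cite[Chapter VIII]{H}.

\begin{proposition}\label{Mostow}
Let $K$ have characteristic $0$ and let $H$ be a Zariski closed
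subgroup of $GL_n(K)$ with unipotent radical $H_u$. Then
$H=S\ltimes H_u$ for a closed linearly reductive subgroup $S$. Every
linearly reductive subgroup of $H$ is conjugate in $H$ to a subgroup
of $S$.
\end{proposition}

The next two lemmas reduce Problem \ref{main problem} in rank two to
groups of bounded degree. The proof of the first uses the familiar
expansion of a polynomial in a sequence of key polynomials.

\begin{lemma}\label{dichotomy}
Let $G\subset\operatorname{Aut}A$ be a group such that
$A^G\not\subset K[c]$. Then $G$ is conjugate to a subgroup of
$\operatorname{Aff}$ or of $\operatorname{Tr}$.
\end{lemma}

\begin{proof}
Every word in $x,y$ is uniquely of the form
$m_0(yx)m_1\cdots(yx)m_k$, where each $m_i$ is a word $x^py^q$.
Comparing leading words, we obtain that the products $m_0cm_1\cdots cm_k$
form a basis of $A$. Let $C$ be the ideal generated by $c$. Its power
$C^k$ is spanned by the basis elements with at least $k$ factors $c$.
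Hence
\[
C^k/C^{k+1}\cong P^{\otimes(k+1)},
\]
and $g\in G$ acts on this space as $\chi(g)^kg^{\otimes(k+1)}$.

Take $b\in A^G\setminus K[c]$. Let $k$ be the least number of factors
$c$ in a basis element which occurs in $b$ and is not a power of $c$.
The powers $c^j$ with $j<k$ occurring in $b$ are fixed by $G$, as one
sees successively modulo $C^{j+1}$. After subtracting them we have
$b\in C^k$. The image of $b$ in $P^{\otimes(k+1)}$ is a nonscalar
tensor spanning a $G$-stable line. The smallest subspaces
$W_0,\ldots,W_k$ of $P$ whose tensor product contains this tensor are
finite dimensional and $G$-stable, and one of them is not contained in
$K$. So there are a nonconstant $p\in P$ and a number $N$ such that all
$g(p)$, $g\in G$, have total degree at most $N$.

We deduce that the elements of $G$ have bounded length in the
amalgamated product. Let $\sigma=(y,x)$. Every element of
$\operatorname{Aff}\setminus\operatorname{Tr}$ lies in the double coset
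of $\sigma$ with respect to $\operatorname{Aff}\cap\operatorname{Tr}$.
Hence a nonaffine $g\in G$ can be written as
\[
g=a\,\sigma\theta_1\sigma\theta_2\cdots\sigma\theta_l\,a',\qquad
a,a'\in\operatorname{Aff},\quad
\theta_i\in\operatorname{Tr}\setminus\operatorname{Aff}.
\]
In $P$ put $y_{-1}=x$, $y_0=y$ and
$y_i=\sigma\theta_1\cdots\sigma\theta_i(y)$. For $i\geq1$ the element
$\sigma\theta_1\cdots\sigma\theta_i(x)$ is an affine function of
$y_{i-1}$, and
\[
y_i=\lambda_iy_{i-2}+p_i(y_{i-1}),\qquad
\lambda_i\in K^{\ast},\quad d_i=\deg p_i\geq2.
\]
Consider the monomials
\begin{equation}\label{expansion}
y_{-1}^{e_{-1}}y_0^{e_0}\cdots y_l^{e_l},\qquad
e_{i-1}<d_i\quad(1\leq i\leq l).
\end{equation}
For $i\geq0$ the highest form of $y_i$ is proportional to
$y^{d_1\cdots d_i}$. So the highest forms of the elements
(\ref{expansion}) are, up to scalars, all the monomials in $x,y$, each
taken once. Thus these elements form a basis of $P$, and a polynomial
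whose expansion involves $y_i$ has degree at least $2^i$ in $x,y$.
Reading the recursion backwards, we see in the same way that it has
degree at least $2^{l-1-i}$ in the generators $y_{l-1},y_l$.

The nonconstant polynomial
$a^{-1}g(p)=\sigma\theta_1\cdots\sigma\theta_l(a'(p))$ has degree at
most $N$ in both pairs of generators. Its expansion involves some
$y_i$, so $2^{l-1}\leq N^2$. A subgroup of bounded length in an
amalgamated product is conjugate into one of the factors
\cite[Section I.4.3]{Ser}, and the lemma follows.
\end{proof}

\begin{lemma}\label{unbounded}
Let $G\subset\operatorname{Tr}$ be a group in which the degrees of the
polynomials $h$ are unbounded. Then $A^G$ is contained in the
subalgebra generated by $x$ and $c$.
\end{lemma}

\begin{proof}
Let $w(x)=0$, $w(y)=1$. We identify $A_d$ with $K[t_0,\ldots,t_d]$ as
in Corollary \ref{z-linear}. The subalgebra generated by $x$ and $c$ is
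graded, and its component of degree $d$ consists of the multiples of
$\prod_{i=1}^d(t_{i-1}-t_i)$.

Let $b=b_0+\cdots+b_d\in A^G$, where $b_j\in A_j$ and $d\geq1$, and let
$N$ be the total degree of $b$. Choose $g\in G$ of the form
$g=g_0\theta$, where $g_0=(\alpha x+\beta,\gamma y)$,
$\theta=(x,y+h(x))$ and $\deg h>N$. Then $\theta(b)=g_0^{-1}(b)$ has
total degree $N$. Its component in $A_{d-1}$ is
\[
b_{d-1}+\sum_{i=0}^{d-1}h(t_i)\,
b_d(t_0,\ldots,t_{i-1},t_i,t_i,t_{i+1},\ldots,t_{d-1}).
\]
If the summand with index $i$ were nonzero, its degree in $t_i$ would
exceed $N$, while all other terms have degree at most $N$ in $t_i$.
Hence all the summands vanish, and $b_d$ is divisible by every
$t_{i-1}-t_i$. Thus $b_d$ is a polynomial in $x$ and $c$. On such
polynomials $G$ preserves the grading, so $b_d$ is fixed by $G$. We
subtract it from $b$ and use induction on $d$.
\end{proof}

\begin{theorem}\label{rank two}
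Let $K$ be a field of characteristic $0$ and let $G$ be any group of
automorphisms of $K\langle x,y\rangle$. Then $K\langle x,y\rangle^G$ is
a free algebra.
\end{theorem}

\begin{proof}
Put $B=A^G$. If $B\subset K[c]$, then $B$ is spanned by the powers
$c^k$ with $\chi(G)^k=1$. So $B$ is $K$ or $K[c^n]$, and it is free.
By Lemma \ref{dichotomy}, we may now assume that
$G\subset\operatorname{Tr}$ or $G\subset\operatorname{Aff}$.

Let $G\subset\operatorname{Tr}$. The elements $x,c$ generate a free
algebra of rank two, on which $G$ acts by the automorphisms
$(\alpha x+\beta,\alpha\gamma c)$. If the degrees in $G$ are unbounded,
Lemma \ref{unbounded} allows us to replace $A$ by this algebra. So we
may assume that $G$ lies in the algebraic group of triangular
automorphisms with $\deg h\leq n$. This group acts rationally on $A$,
and $B$ does not change when $G$ is replaced by its Zariski closure.
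By Proposition \ref{Mostow}, after a conjugation we have
$G=S\ltimes G_u$, where $S$ is a closed group of diagonal automorphisms
$(\alpha x,\gamma y)$. Also $G_u=\exp\mathfrak u$, where $\mathfrak u$
is a finite dimensional Lie algebra of derivations
$\beta\partial_x+h(x)\partial_y$. (This derivation sends $x$ to $\beta$
and $y$ to $h(x)$.)

Suppose that $\mathfrak u$ contains a derivation with $\beta\neq0$.
Since $S$ acts diagonalizably on $\mathfrak u$, it has an eigenvector
of the form $D=\partial_x+h(x)\partial_y$. Being an eigenvector means
that $\alpha h(\alpha x)=\gamma h(x)$ for all $(\alpha x,\gamma y)\in S$.
Let $H(x)$ be the antiderivative of $h$ with $H(0)=0$. Then
$H(\alpha x)=\gamma H(x)$. In the free generators $x$ and $y-H(x)$ the
group $S$ is still diagonal, and $D$ becomes $\partial_x$.

Therefore we may assume in all cases that $\mathfrak u$ is spanned by
derivations $h(x)\partial_y$ and, possibly, $\partial_x$. These
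derivations and the elements of $S$ are homogeneous for the weights
$w(x)=0$, $w(y)=1$. The algebra $B$ consists of the elements fixed by
$S$ and killed by $\mathfrak u$, so it is graded. The group $S$ is the
product of a finite group and a split torus. Since $K$ has
characteristic 0, both $S$ and $G_u$ have finitely generated Zariski
dense subgroups. Hence $B$ is the fixed subalgebra of finitely many
elements of $G$. All conditions of Theorem \ref{weight zero} hold, and
$B$ is free.

Finally, let $G\subset\operatorname{Aff}$. If the linear parts of the
elements of $G$ have a common eigenvector over $K$, then $G$ is
conjugate into $\operatorname{Tr}$. Assume that they have none. As
before, we may suppose that $G=S\ltimes G_u$ is closed and that $S$ is
linear. The linear parts of $G_u$ form a normal unipotent subgroup of
an irreducible linear group, so they are trivial. Thus $G_u$ consists
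of translations, and its Lie algebra consists of derivations with
constant coefficients. Hence $B$ is graded for the weights
$w(x)=w(y)=1$, and it is free by Lemma \ref{positive}.
\end{proof}

\section{Triangular groups with additional fixed variables}

In this section $K$ is arbitrary, $A=K\langle X\rangle$ with $X$
finite, and all weights are positive. We consider groups $G$ satisfying
one of the following conditions for all $g\in G$ and $x\in X$:

(T1) $\deg(g(x)-x)<w(x)$;

(T2) $\deg g(x)\leq w(x)$, and $g(x)$ has no constant term.

The automorphisms satisfying either condition form a group. If the
weights of $x_1,x_2,\ldots$ increase fast enough, then a given finitely
generated unitriangular group satisfies (T1). In the same way, a
finitely generated triangular group without constant terms satisfies
(T2).

Let $U=\{u_1,u_2,\ldots\}$ be a countably infinite set of new variables
fixed by $G$, and let $u=u_1$. We put
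\[
B=A^G,\qquad B^{(1)}=K\langle X,u\rangle^G,\qquad
B^{(\infty)}=K\langle X,U\rangle^G.
\]

\begin{proposition}\label{infinite}
If $G$ satisfies {\rm (T1)} or {\rm (T2)}, then $B^{(\infty)}$ is free.
\end{proposition}

\begin{proof}
Let $r=1$ in the case (T1) and $r=0$ in the case (T2). The operator
$g-1$ lowers the degree by at least $r$. Let $D_g$ be its homogeneous
component of degree $-r$. In the first case $D_g$ is a derivation, and
in the second $1+D_g$ is a graded automorphism. Denote by $L(A)$ the
common kernel of the $D_g$. It is a graded subalgebra containing the
leading forms of all fixed elements. We shall adjoin variables until
every homogeneous element of the common kernel is such a leading form.

Choose a homogeneous basis of $\bigoplus_{d\geq2}L(A)_d$. For each
basis element $a$ adjoin a fixed variable $u_a$. In the enlarged
algebra we use $v_a=a-u_a$ as a free generator instead of $u_a$, and we
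give it the weight $\deg a-1$. Since $D_g(a)=0$, the element
\[
g(v_a)-v_a=g(a)-a
\]
has degree at most $w(v_a)-r$. In the case (T2) it has no constant
term. So the enlarged algebra satisfies the same condition as $A$, and
$a$ is the leading form of the fixed element $u_a=a-v_a$. We also
adjoin one more fixed variable, of weight 1.

Repeat this construction countably many times and let $A'$ be the
union. As an algebra with an action of $G$, it is isomorphic to
$K\langle X,U\rangle$. Every homogeneous element of $L(A')$ of degree
at least 2 appears at some stage, and at the next stage it is the
leading form of a fixed element. If $a\in L(A')$ is homogeneous of
degree 1, then $g(a)-a$ has degree at most $-r$. In the case (T1) it is
therefore 0. In the case (T2) it is a constant, and hence again 0.

Thus the associated graded algebra of $(A')^G$ is $L(A')$. By Lemma
\ref{positive}, $L(A')$ is freely generated by homogeneous elements.
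Fixed elements with these leading forms freely generate $(A')^G$.
\end{proof}

Setting variables from $U$ equal to 0, we see that $B$ and $B^{(1)}$
are retracts of $B^{(\infty)}$. To compare the three algebras we need
two lemmas. The first is a graded form of an argument of Cuntz and
Quillen \cite{CQ}.

\begin{lemma}\label{tensor}
Let a graded algebra $C=\bigoplus_{d\geq0}C_d$ be, as an ungraded
algebra, a retract of a free algebra. Then $Q=C_+/C_+^2$ is a
projective $C_0$-bimodule, and $C$ is isomorphic to the tensor algebra
$T_{C_0}(Q)$.
\end{lemma}

\begin{proof}
Derivations of a free algebra lift along surjections of bimodules, and
the same is then true for a retract. So the functor
$\operatorname{Der}(C,-)$ is exact. Equivalently, the kernel $\Omega$
of the multiplication $C\otimes C\to C$ is a projective bimodule. For
every right module $N$, the resolution
$0\to N\otimes_C\Omega\to N\otimes C\to N\to0$ shows that $N$ has
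projective dimension at most 1. In particular, $C_+$ is a projective
right $C$-module.

For a $C_0$-bimodule $N$, regarded as a $C$-bimodule killed by $C_+$,
the space $\operatorname{Der}(C,N)$ is naturally the direct sum of
$\operatorname{Der}(C_0,N)$ and the space of bimodule maps $Q\to N$.
Hence $Q$ is projective, and we may lift it to a graded subbimodule of
$C_+$. The multiplication $Q\otimes_{C_0}C\to C_+$ is surjective and
splits, and it becomes an isomorphism after applying $-\otimes_CC_0$.
So its kernel $N$ is graded and satisfies $N=NC_+$, which forces $N=0$.
Thus $C=C_0\oplus(Q\otimes_{C_0}C)$, and $C=T_{C_0}(Q)$ by induction on
the degree.
\end{proof}

\begin{lemma}\label{swindle}
Let $B$ be a retract of a free algebra $F$. Let $M$ be a countably
generated projective $B$-bimodule which has as a direct summand a sum
of infinitely many copies of a nonzero bimodule $Q$. Then $M$ is free
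of countably infinite rank.
\end{lemma}

\begin{proof}
The algebra $R=F\otimes F^{\text{op}}$ is graded by total degree, with
$R_0=K$. We first show that it has no idempotent ideals except 0 and
$R$. Let $J=J^2$, and consider the homomorphism $R\to(R/J)[t]$ sending
$r\in R_n$ to $(r+J)t^n$. It maps $J$ into the ideal generated by
$t-1$, hence into every power of this ideal, and hence to 0. So $J$ is
graded. Looking at its lowest nonzero component, we get $J=0$ or $J=R$.

The ring $B^e=B\otimes B^{\text{op}}$ is a retract of $R$. Hence
$R\otimes_{B^e}Q$ is a nonzero projective $R$-module. Its trace ideal
is nonzero and idempotent, so it is $R$. Applying the retraction, we
obtain that a finite sum of copies of $Q$ maps onto $B^e$. Therefore
$M=M'\oplus\Phi$, where $\Phi$ is free of countably infinite rank.
Eilenberg's swindle (see \cite{B}) gives $M'\oplus\Phi\cong\Phi$ for
every countably generated projective module $M'$.
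\end{proof}

\begin{theorem}\label{triangular}
{\rm (i)} If $G$ satisfies {\rm (T1)} or {\rm (T2)}, then
$A^G\ast K\langle U\rangle$ is a free algebra.

{\rm (ii)} Let $G$ satisfy {\rm (T2)}. If $G$ is finite or also
satisfies {\rm (T1)}, then $K\langle X,u\rangle^G$ is a free algebra.
\end{theorem}

\begin{proof}
(i) Grade $B^{(1)}$ and $B^{(\infty)}$ by the degree in the new
variables. The component of degree $k$ of $B^{(1)}$ is
\[
V_k=(A^{\otimes(k+1)})^G,
\]
where $a_0\otimes\cdots\otimes a_k$ stands for $a_0ua_1\cdots ua_k$.
For $k\geq1$ put $Q_k=V_k/\sum_{0<s<k}V_sV_{k-s}$, and let
$M=\bigoplus_{k\geq1}Q_k$. By Proposition \ref{infinite} and Lemma
\ref{tensor}, $M$ is a projective $B$-bimodule and
$B^{(1)}\cong T_B(M)$. It is nonzero because $u\in V_1=Q_1$.

In $B^{(\infty)}$ each word of length $k$ in $U$ contributes one copy
of $V_k$, and hence one copy of $Q_k$ to the quotient by products. So
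$B^{(\infty)}$ is the tensor algebra over $B$ of a sum of countably
many copies of $M$. This sum is free by Lemma \ref{swindle}. Therefore
$B\ast K\langle U\rangle\cong B^{(\infty)}$, which is free by
Proposition \ref{infinite}.

(ii) We may assume that $G\neq1$. It suffices to show that $M$ is free
of countably infinite rank, for then
$B^{(1)}\cong B\ast K\langle U\rangle$.

Let $W$ be the span of the orbit of a variable which is not fixed. It
is finite dimensional, and the determinant of the action on $W$ is a
character of finite order. Hence a tensor power of the alternating
tensor formed from a basis of $W$ is fixed by $G$. This tensor does not
lie in a tensor power of $B$, since $W\not\subset B$. So there is a
least $k\geq1$ such that
\[
Q=V_k/B^{\otimes(k+1)}\neq0.
\]
We claim that $Q$ is a direct summand of $Q_{k+j}$ for every $j\geq1$.

Let $\varepsilon:A\to K$ be the constant term. By (T2), it is a
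$G$-invariant homomorphism. Number the tensor factors starting from 0.
Let $\iota:V_k\to V_{k+j}$ insert 1 in the positions $1,\ldots,j$, and
let $\rho:V_{k+j}\to V_k$ apply $\varepsilon$ in these positions. Both
are $B$-bimodule maps, and $\rho\iota$ is the identity. The space
$\iota(B^{\otimes(k+1)})$ is spanned by products of fixed elements of
positive degree in $u$, so $\iota$ induces a map $Q\to Q_{k+j}$.

Now take $v\in V_s$ and $v'\in V_t$ with $s,t\geq1$ and $s+t=k+j$. If
$s\leq j$, then $\rho(vv')\in V_0\otimes V_{k-1}$. If $s>j$, then
$\rho(vv')\in V_{s-j}V_t$, where $s-j<k$ and $t<k$. In both cases
$\rho(vv')\in B^{\otimes(k+1)}$ by the minimality of $k$. So $\rho$
induces a map $Q_{k+j}\to Q$, which is a left inverse of the map
induced by $\iota$. This proves the claim, and Lemma \ref{swindle}
shows that $M$ is free of countably infinite rank.
\end{proof}

\begin{corollary}
Let $K$ have characteristic $0$ and let $D$ be a derivation of
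$K\langle x_1,\ldots,x_n\rangle$ with
$D(x_i)\in K\langle x_1,\ldots,x_{i-1}\rangle$ for all $i$. Then the
kernel of $D$ is a free factor of a free algebra. If the $D(x_i)$ have
no constant terms and $D(x_n)=0$, then the kernel is free.
\end{corollary}

\begin{proof}
The kernel of $D$ is the fixed subalgebra of the unitriangular
automorphism $\exp D$. Apply Theorem \ref{triangular}, with $u=x_n$ for
the second assertion.
\end{proof}

Our arguments leave the following questions open.

\begin{problem}
Does Theorem \ref{triangular} {\rm (ii)} hold without the additional
variable $u$?
\end{problem}

\begin{problem}
Does Theorem \ref{rank two} hold in positive characteristic?
\end{problem}

Lemmas \ref{dichotomy} and \ref{unbounded} are valid over every field.
Hence in the second problem it is enough to consider affine groups and
triangular groups of bounded degree.

\end{document}
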